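\documentclass[12pt]{article}
\title{Definable compactness and \textit{fsg} in dp-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fsg}{\textit{fsg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
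\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  Let $M$ be an infinite dp-minimal field, possibly with extra
  structure, that is not strongly minimal.  We show that every
  definably compact group definable in $M$ has finitely satisfiable
  generics (\fsg).  When $M$ is definably locally compact, \fsg{} and
  definable compactness are equivalent for all interpretable groups.
  This applies to every $P$-minimal field and to $\Cc((t))$.  The
  equivalence was known for o-minimal fields and for pure $p$-adically
  closed fields.
\end{abstract}

\section{Introduction}
Let $G$ be a group interpretable in a monster model $\Mm$.  Following
Hrushovski, Peterzil, and Pillay \cite{HPP}, one says that $G$ has
\emph{finitely satisfiable generics} (\fsg) if all the left translates
of some global type on $G$ are finitely satisfiable in one small model
$M_0$.  A definable subset of $G$ is \emph{generic} if finitely many
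of its left translates cover $G$.  We will use the following facts.
\begin{fact}\label{fsg-facts}
  Assume the theory is NIP.
  \begin{enumerate}
  \item \label{ff-1} If $G$ has \fsg, witnessed by $M_0$, then every
    definable subset of $G$ containing $G(M_0)$ is generic
    \cite[Proposition~4.2]{HPP}.
  \item \label{ff-2} If $G$ has \fsg, then $G$ has exactly one
    left-invariant global Keisler measure \cite[Theorem~7.7]{HP}.
  \item \label{ff-3} If a global Keisler measure $\mu$ is
    automorphism-invariant over a small model and $\mu_x \otimes \mu_y
    = \mu_y \otimes \mu_x$, then $\mu$ is generically stable
    \cite[Theorem~7.29]{guide}.  A group with a left-invariant
    generically stable measure has \fsg{}
    \cite[Proposition~8.33]{guide}.
  \end{enumerate}
\end{fact}
In o-minimal expansions of real closed fields, \fsg{} is the same as
definable compactness (\cite{HPP}, \cite[Remark~5.3]{HP}).  Onshuus
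and Pillay \cite{OP} proved this equivalence for groups defined over
$\Qq_p$.  Johnson extended it to definable groups in all $p$-adically
closed fields \cite{J-note}, and then to interpretable groups
\cite{J-top}.  All these fields are dp-minimal.  Our main theorem
covers every dp-minimal field that has a canonical topology.  The
topological terms are defined in Section~\ref{sec:dc}.
\begin{theorem}\label{main-thm}
  Let $\Mm$ be an infinite dp-minimal field, possibly with extra
  structure, that is not strongly minimal.
  \begin{enumerate}
  \item \label{mt-1} Every definably compact definable group has \fsg.
  \item \label{mt-2} Suppose $\Mm$ is definably locally compact.  Then
    every interpretable group $G$ has a unique manifold topology, and
    $G$ has \fsg{} if and only if it is definably compact.
  \end{enumerate}
\end{theorem}
The converse of (\ref{mt-1}) can fail without local compactness, and
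dp-minimality cannot be replaced by NIP or by distality
(Remarks~\ref{acvf} and \ref{derivation}).  The o-minimal case of the
theorem is quoted rather than reproved.  Part (\ref{mt-2}) applies to
the theory of $\Cc((t))$, which is dp-minimal \cite{J-class} and
definably locally compact \cite{Zhang}.  It also gives the full
$p$-adic counterpart of the o-minimal theorem:
\begin{corollary}\label{pmin}
  For a group $G$ interpretable in a model of a $P$-minimal theory,
  the following are equivalent:
  \begin{enumerate}
  \item $G$ is definably compact.
  \item $G$ has \fsg.
  \item $G$ is compactly dominated by $G/G^{00}$.
  \end{enumerate}
  Moreover, these conditions are definable in families.
\end{corollary}
The closest earlier result in $P$-minimal theories is Johnson's
theorem that a definable group has \emph{some} open definable subgroup
that is compactly dominated \cite{J-diff}.  The possibility of
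extending the topological results of \cite{J-top} to $P$-minimal
theories is raised in the introduction to that paper.

The proofs in \cite{J-note,J-top} transfer Haar measure from $\Qq_p$.
This requires a model whose underlying field is locally compact.  A
$P$-minimal theory need not have one \cite[\S1.1]{J-diff}, and the
theory of $\Cc((t))$ has none.  We instead count points directly in
the monster model.  The counting functions factor through the value
group, and this lets us prove Fubini's theorem by induction on the
radius of a ball, even when the radius is nonstandard.  No cell
decomposition, Skolem functions, or differentiability in the field is
needed.  The idea of reducing integrals to sums over Presburger sets
goes back to Denef.  See \cite{CKL} for integration in $P$-minimal
expansions of $p$-adic fields, and \cite{CL} for motivic integration.

\subsection{Notation}
Sets, maps, families, and topologies are called ``definable'' if they
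are definable with parameters in $\Mm^{\mathrm{eq}}$.  The one
exception is that a \emph{definable group}, unlike an interpretable
group, lives in some $\Mm^n$.  Parameter sets are small and may
contain imaginaries.  The boundary of $X$ is $\bd(X)$.

A valuation $v$ has valuation ring $\Oo$, residue field $k$, and
additively written value group $\Gamma$.  The \emph{ball} of
\emph{radius} $\rho$ around $a$ is $B_\rho(a) = \{x : v(x-a) \ge
\rho\}$, and its \emph{children} are its subballs of radius $\rho+1$.
A ball in $\Mm^n$ is a product of balls of equal radius.  For $\gamma
\ge 0$ we put $R_\gamma = \Oo/B_\gamma(0)$.

\subsection{Outline}
Section~\ref{sec:dc} reduces Theorem~\ref{main-thm} to valued fields
in which $\Oo$ is definably compact, and Section~\ref{sec:val}
analyzes definable sets in such fields.  In Section~\ref{sec:easy} we
topologize interpretable groups and show that \fsg{} groups are
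definably compact.  In Section~\ref{sec:count} we count points in
``quasi-finite'' sets, and in Section~\ref{sec:qf} we deduce that
quasi-finite groups have \fsg.  Section~\ref{sec:end} completes the
proof by approximating a definably compact group by its quasi-finite
quotients.

\section{Definable compactness in dp-minimal fields}\label{sec:dc}
A topology is \emph{definable} if some definable family is a basis for
it.  We use the notion of compactness due to Fornasiero and Johnson.
\begin{definition}
  A definable topological space is \emph{definably compact} if every
  downward-directed definable family of non-empty closed sets has
  non-empty intersection.
\end{definition}
This property passes to closed definable subsets, continuous definable
images, finite unions, and finite products \cite[\S3.1]{J-omin}.  The
tube lemma holds as well.
\begin{lemma}\label{tube}
  Let $C$ and $Y$ be definable topological spaces, with $C$ definably
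  compact.  If a definable open set $W \subseteq C \times Y$ contains
  $C \times \{y\}$, then it contains $C \times V$ for some
  neighborhood $V$ of $y$.
\end{lemma}
\begin{proof}
  For a basic neighborhood $V$ of $y$, let $F_V$ be the closure of
  $\{x \in C : \{x\} \times V \not\subseteq W\}$.  These sets form a
  directed family with empty intersection, so one of them is empty.
\end{proof}
In particular, if $C$ is a definably compact open subset of a group
with a definable group topology, then the subgroup $\{g : Cg = C\}$ is
open.  This is van Dantzig's classical argument.

From now on, $\Mm$ is as in Theorem~\ref{main-thm}.
\begin{fact}\label{dp-facts}~
  \begin{enumerate}
  \item \label{df-1} $\Mm$ has a non-discrete Hausdorff definable
    V-topology in which every definable subset of $\Mm$ has finite
    boundary \cite{J-can}.
  \item \label{df-2} $\Mm$ is algebraically closed, is real closed, or
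    has a non-trivial definable valuation \cite{J-can,JSW}.
  \item \label{df-3} Let $\dim$ denote $\acl$-dimension.  A definable
    set $X \subseteq \Mm^n$ has dimension $n$ if and only if it has
    interior.  If $X \ne \varnothing$, then $\dim(\overline{X}
    \setminus X) < \dim X$.  A definable function from an open subset
    of $\Mm^n$ to $\Mm^m$ is continuous off a set of dimension less
    than $n$ \cite{SW}.
  \end{enumerate}
\end{fact}
Distinct V-topologies are independent, so by finiteness of boundaries
any definable field ordering or non-trivial definable valuation
induces the topology in (\ref{df-1}).  Recall that $X \subseteq \Mm$
is \emph{bounded} if any given neighborhood of $0$ contains $aX$ for
all $a$ close enough to $0$.  A V-topology has bounded neighborhoods
of $0$.  We call $\Mm$ \emph{definably locally compact} if $0$ has a
definably compact neighborhood.  By scaling, all closed bounded
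definable subsets of $\Mm$ are then definably compact.

\begin{definition}\label{manifold}
  Let $G$ be a group of dimension $d$.  A \emph{manifold topology} on
  $G$ is a definable Hausdorff group topology in which some non-empty
  open set is definably homeomorphic to an open subset of $\Mm^d$.
  The group $G$ is \emph{definably compact} if it has a definably
  compact manifold topology.
\end{definition}
This applies to definable groups.  When $\Mm$ is definably locally
compact, dimension extends to imaginaries (Section~\ref{ss:dim}), so it
also applies to interpretable groups.  In $p$-adically closed fields,
the admissible group topology of \cite{J-top} is a manifold topology.
So our notion agrees with the ones in \cite{J-note,J-top}.

Most of our uses of dp-minimality go through the next lemma.
\begin{lemma}\label{grid}
  Let $\mathcal{Y}$ and $\mathcal{Z}$ be definable families of subsets
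  of a set of dp-rank at most $1$.  For some $N \ge 2$, there do not
  exist pairwise disjoint $Y_1,\ldots,Y_N \in \mathcal{Y}$ and sets
  $Z_1,\ldots,Z_N \in \mathcal{Z}$ whose traces on each $Y_i$ are
  pairwise distinct.
\end{lemma}
\begin{proof}
  Otherwise, Ramsey's theorem and compactness give infinite sequences
  $(Y_i)$ and $(Z_j)$ of this kind whose parameters are mutually
  indiscernible.  Neither sequence is indiscernible over a point of
  $Y_1 \cap (Z_1 \triangle Z_2)$.  That point has dp-rank at least $2$.
\end{proof}

\begin{proposition}\label{reduction}
  If $\Mm$ is definably locally compact, then either $\Mm$ is an
  o-minimal expansion of a real closed field, or $\Mm$ has a
  non-trivial definable valuation whose valuation ring is definably
  compact.
\end{proposition}
\begin{proof}
  If $\Mm$ is real closed, definable compactness of closed intervals
  shows that non-empty bounded definable sets have suprema.  As
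  definable subsets of $\Mm$ have finite boundary, they are finite
  unions of points and intervals.  A non-trivial definable valuation
  ring is closed and bounded, hence definably compact.  By
  Fact~\ref{dp-facts}(\ref{df-2}), it remains to define a non-trivial
  valuation when $\Mm$ is algebraically closed.

  We first find a non-empty bounded clopen definable set $C$.  Let $U$
  be a bounded definable neighborhood of $0$.  If each point of
  $\bd(U)$ has a punctured neighborhood contained in $U$ or disjoint
  from $U$, we get $C$ by changing $U$ at finitely many points.
  Otherwise, some translate $X$ of $U$ and its complement both
  accumulate at $0$.  The sets $aX$, for $a \in \Mm^\times$, have only
  finitely many germs at $0$.  This follows from Lemma~\ref{grid},
  with $\mathcal{Y}$ the family of differences of two basic
  neighborhoods of $0$ (compare \cite{J-can}).  Since $\Mm^\times$ is
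  divisible, it fixes the germ of $X$.  Thus every sufficiently small
  non-zero $y \notin X$ satisfies $X \cap y\bd(U) = \varnothing$.
  Choose such an element $y_1$ for which $y_1\overline{U}$ contains no
  non-zero point of $\bd(X)$.  Then choose a non-zero $x \in X \cap
  y_1U$, and a second such element $y_2$ with $x \notin y_2U$.  Put
  \[ C = (X \cap y_1U) \setminus y_2U. \]
  A boundary point of $C$ would be a non-zero point of $\overline{X}
  \cap y_1\overline{U}$, hence an interior point of $X$.  It would
  then lie in $y_1\bd(U) \cup y_2\bd(U)$, which misses $X$.  So $C$ is
  clopen.

  By Lemma~\ref{tube}, $A = \{a : C + a = C\}$ is a bounded open
  subgroup of $(\Mm,+)$.  Let $i(x) = [xA : xA \cap A]$, so that
  $i(x^{-1}) = [A : xA \cap A]$ for $x \ne 0$.  The set $\Oo = \{x :
  i(x) < \infty\}$ is a subring.  Applying Lemma~\ref{grid} to the
  cosets of $A$ and of the groups $xA$, we get $N$ such that
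  $\min(i(x),i(x^{-1})) < N$ for all $x \ne 0$.  Hence $\Oo$ is a
  valuation ring.  The homomorphism $x \mapsto i(x)/i(x^{-1})$ from
  the divisible group $\Oo^\times$ to $\Qq_{>0}$ is trivial.  It
  follows that $\Oo = \{x : i(x) < N\}$, which is definable.  Finally,
  by saturation there is $x \ne 0$ such that the elements of a given
  countably infinite subset of $A$ are distinct modulo $xA$.  Then
  $x^{-1} \notin \Oo$.
\end{proof}

Theorem~\ref{main-thm}(\ref{mt-2}) is known in the o-minimal case.
There, imaginaries are eliminated, Pillay's topology \cite{Pillay} is
the only manifold topology by generic continuity, and our definable
compactness is the usual one \cite[\S3.1]{J-omin}.  The equivalence
with \fsg{} is \cite[Remark~5.3]{HP}.  We therefore make the following
assumption, through the proof of Proposition~\ref{hard-dir}:
\begin{quote}
  \emph{$\Mm$ has a non-trivial $0$-definable valuation, and $\Oo$ is
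    definably compact.}
\end{quote}

\section{Definable sets when $\Oo$ is definably compact}\label{sec:val}
Call a definable set \emph{discretely compact} if it is definably
compact in the discrete topology.  This property passes to definable
subsets and images.  The sets $R_\gamma^n$ and $k$ are discretely
compact, being continuous images of powers of $\Oo$.

\subsection{One variable}
Part (\ref{b-1}) of the next lemma is due to Cluckers \cite{Cluckers}
in the $P$-minimal case.  For dp-minimal ordered groups, compare
\cite{Walsberg}.
\begin{lemma}\label{basics}~
  \begin{enumerate}
  \item \label{b-1} $\Gamma$ is a $\Zz$-group, and every definable
    subset of $\Gamma^m$ is definable in $(\Gamma,+,<)$.
  \item \label{b-2} With its induced structure, $k$ is finite or
    strongly minimal.
  \item \label{b-3} If $k$ is finite of characteristic $p$, then
    $v(p)$ is a standard integer.
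  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{b-1}) The interval $[0,\gamma]$ is an image of $R_\gamma$, so
  it is discretely compact.  By considering initial segments, we see
  that every non-empty definable subset of $\Gamma$ that is bounded
  below has a minimum.  Hence $\Gamma$ is a $\Zz$-group.

  Let $X \subseteq \Gamma$ be definable, and suppose that $X \triangle
  (X+n)$ is infinite for every standard $n \ge 1$.  Given $N$, put $L
  = N!+N$ and choose $a_1,\ldots,a_N \in X \triangle (X+N!)$ such that
  the intervals $Y_i = [a_i-L,a_i+L]$ are disjoint.  If $X+j$ and
  $X+j'$ agreed on $Y_i$, with $1 \le j < j' \le N$, then $X$ would
  have period $j'-j$ on $[a_i-N!,a_i]$, contrary to the choice of
  $a_i$.  For large $N$ this contradicts Lemma~\ref{grid}.

  So some $X \triangle (X+n)$ is finite.  By the minimum principle,
  $X$ meets each coset of $n\Gamma$ in a finite union of intervals of
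  that coset.  By saturation this holds uniformly in families.  Thus
  in every model of the theory of the induced structure on $\Gamma$,
  the unary definable sets are Presburger sets.  By
  \cite[Theorem~5]{Cluckers}, the same is then true in all arities.

  (\ref{b-2}) Otherwise Fact~\ref{dp-facts}(\ref{df-1}) applies to the
  dp-minimal field $k$.  The punctured basic neighborhoods of $0$ then
  contradict discrete compactness.

  (\ref{b-3}) Otherwise, the coarsening of $v$ by the convex subgroup
  $\Zz$ has a residue field $K$ of characteristic $p$, and $K$ carries
  a valuation with value group $\Zz$.  The coarsening is externally
  definable, so $K$ is NIP by Shelah's expansion theorem
  \cite[Chapter~3]{guide}.  Infinite NIP fields are Artin--Schreier
  closed \cite{KSW}.  But $x^p-x$ never has valuation $-1$ in $K$.
\end{proof}

We identify subsets of $R_\gamma$ with their preimages in $\Oo$.  A
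\emph{ball of $R_\gamma$} is a ball in $\Oo$ of radius at most
$\gamma$, and those of radius $\gamma$ are the \emph{singletons}.  A
set $X$ \emph{splits} a ball $B$ if $\varnothing \ne X \cap B \ne B$.
\begin{proposition}\label{width}
  For every definable family of subsets of $R_\gamma$ there is $N$
  such that each member of the family splits at most $N$ balls of any
  given radius.
\end{proposition}
\begin{proof}
  Let $N_0$ be given by Lemma~\ref{grid}, for the family of balls and
  the family of translates of our sets.  Fix a member $X$ and a radius
  $\rho \in [0,\gamma]$.  For a ball $B \subseteq \Oo$ of radius
  $\rho$, let $S(B)$ be the stabilizer of $X \cap B$ in the additive
  group $B_\rho(0)$.  It contains $B_\gamma(0)$.  Call $B$
  \emph{exceptional} if $S(B)$ has index greater than $N_0^2$.

  There are fewer than $N_0$ exceptional balls of radius $\rho$.
  Indeed, suppose we had $N_0$ of them.  By Neumann's lemma,
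  $B_\rho(0)$ is not covered by $N_0^2$ cosets of subgroups of index
  greater than $N_0^2$.  So we could successively choose
  $t_1,\ldots,t_{N_0} \in B_\rho(0)$ that are distinct modulo each of
  the $N_0$ stabilizers.  The sets $X+t_j$ would have distinct traces
  on each of the balls, contradicting the choice of $N_0$.

  Suppose $k$ is infinite and $B$ is not exceptional.  Let $\eta \ge
  \rho$ be least with $B_\eta(0) \subseteq S(B)$.  If $\eta > \rho$,
  then $(S(B) \cap B_{\eta-1}(0))/B_\eta(0)$ gives a proper definable
  subgroup of finite index in $(k,+)$, contradicting strong
  minimality.  So $S(B) = B_\rho(0)$, and $X$ does not split $B$.  We
  can take $N = N_0$.

  Suppose $k$ is finite.  Then $m = v((N_0^2)!)$ is a standard
  integer.  If $B$ is not exceptional, then $S(B) \supseteq
  B_{\rho+m}(0)$, so $X$ splits no subball of $B$ of radius $\rho+m$.
  We can take $N = N_0|k|^m$, which also bounds the number of balls of
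  $R_\gamma$ of any given radius less than $m$.
\end{proof}

\subsection{Dimension}\label{ss:dim}
For $\gamma \ge 0$, let $\mathcal{B}_\gamma$ be the set of balls of
radius $\gamma$ inside $B_{-\gamma}(0)$.  It is in definable bijection
with $R_{2\gamma}$.
\begin{lemma}
  Algebraic closure in $\Mm$ has the exchange property.
\end{lemma}
\begin{proof}
  Suppose $b \in \acl(Aa) \setminus \acl(A)$ and $a \notin \acl(Ab)$.
  Take an $A$-definable set $E \subseteq \Mm^2$ containing $(a,b)$
  such that $\{y : (x,y) \in E\}$ is finite for all $x$.  As
  boundaries are finite, $a$ is interior to $\{x : (x,b) \in E\}$.
  Let $Y_\gamma$ be the set of $y$ such that $B \times \{y\} \subseteq
  E$ for some $B \in \mathcal{B}_\gamma$.  The increasing union
  $\bigcup_\gamma Y_\gamma$ is $A$-definable and contains $b$, so it
  is infinite.  By saturation some $Y_\gamma$ is infinite, and thus
  has an interior point $y_0$.  The sets
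  \[ \{B \in \mathcal{B}_\gamma : B \times \{y\} \subseteq E
     \text{ for some } y \in B_\eta(y_0) \setminus \{y_0\}\}
     \qquad (\eta \in \Gamma) \]
  form a chain of non-empty sets with empty intersection.  This
  contradicts discrete compactness.
\end{proof}
The quantifier $\exists^\infty$ is eliminated in $\Mm$, since a
definable subset of $\Mm$ is infinite exactly when it has interior.
Hence $\dim(a/A)$ extends to imaginary $a$ and $A$ \cite{Gagelman};
see \cite[\S2]{J-top} for an exposition.  The extension is additive,
is decreasing in $A$, vanishes on $\acl(A)$, and has the extension
property.  For $A$-definable $X$ one sets $\dim X = \max_{a \in X}
\dim(a/A)$.  This is definable in families, and $\dim(a/A)$ is the
least dimension of an $A$-definable set containing $a$.

The code of a ball in $\Mm^n$ has dimension $0$, because the tuples
$(a,b) \in \Mm^n \times \Mm^\times$ for which the ball is $a + b\Oo^n$
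form an open set.  So naming a ball changes no dimensions.

\begin{definition}
  A definable set $X$ is \emph{quasi-finite} if there is a definable
  surjection $D \to X$ with $D \subseteq R_\gamma^n$, for some
  $\gamma$ and $n$.  Such a surjection is a \emph{presentation} of $X$.
\end{definition}
Quasi-finite sets are discretely compact.  They are closed under
definable subsets, images, finite products, and finite unions.  Note
that $k$ is quasi-finite even when it is infinite.
\begin{lemma}\label{exhaust}
  A definable set $X$ of dimension $0$ is the union of an increasing
  definable family $\{X_\gamma\}_{\gamma \ge 0}$ of quasi-finite sets.
\end{lemma}
\begin{proof}
  Let $f : D \to X$ be an $A$-definable surjection with $D \subseteq
  \Mm^n$.  Let $a \in D$ and $x = f(a)$.  Choose an $A$-definable $D'
  \subseteq D$ containing $a$ with $\dim D' = \dim(a/A) = \dim(a/Ax)$.
  By the frontier inequality in Fact~\ref{dp-facts}(\ref{df-3}), $a$
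  is not in the closure of $D' \setminus f^{-1}(x)$.  So $f(D' \cap B)
  = \{x\}$ for some ball $B$.  By saturation, finitely many sets
  $D_1,\ldots,D_r$ serve as $D'$ for all $x \in X$.  Let $X_\gamma$ be
  the set of $x$ such that $f(D_i \cap B) = \{x\}$ for some $i$ and
  some $B \in \mathcal{B}_\gamma^n$.
\end{proof}

\section{From \fsg{} to definable compactness}\label{sec:easy}
Let $G$ be an interpretable group of dimension $d$.  After naming
parameters, we may assume it is defined over $\varnothing$.

\subsection{The manifold topology}
We adapt the constructions of \cite{Pillay,J-top}, using infinitesimal
neighborhoods as in \cite{HHP}.  An element $g \in G$ is \emph{generic
over $A$} if $\dim(g/A) = d$.  A \emph{chart over $A$} is an
$A$-definable set $U \subseteq G$ with an $A$-definable bijection to
an open subset of $\Mm^d$.  We topologize $U$ through this bijection.
\begin{lemma}\label{chart}
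  Let $g$ be generic over $A$ and let $e$ be a finite tuple.  There is
  $A' \supseteq A$ such that $\dim(g,e/A') = \dim(g,e/A)$ and $g$ lies
  in a chart over $A'$.
\end{lemma}
\begin{proof}
  Choose a real tuple $a$ with $g \in \dcl(Aa)$ and $\dim(a/Age) =
  \dim(a/Ag)$.  Let $b$ be a maximal subtuple of $a$ that is
  algebraically independent over $Ag$.  It remains independent over
  $Age$, so $\dim(g,e/Ab) = \dim(g,e/A)$.  Let $u$ be a maximal
  subtuple of $a$ that is independent over $Ab$.  Then $a \in
  \acl(Abg) \cap \acl(Abu)$, and $u$ has length $\dim(a/Ab) =
  \dim(g/Ab) = d$.

  Take a ball around $a$ containing no other conjugate of $a$ over
  $Abg$ or over $Abu$.  Let $A'$ be $Ab$ together with the code of
  this ball.  Then $g$ and $u$ are interdefinable over $A'$, so an
  $A'$-definable injection from a subset of $\Mm^d$ to $G$ sends $u$
  to $g$.  As $\dim(u/A') = d$, the point $u$ is interior to the
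  domain.
\end{proof}

\begin{proposition}\label{topology}
  $G$ has a unique manifold topology.  In this topology, $\dim \bd(Z)
  < d$ for every definable $Z \subseteq G$.
\end{proposition}
\begin{proof}
  For a point $u$ of a chart $U$, let $\nu_U(u)$ be the intersection
  of the $\Mm$-definable neighborhoods of $u$ in $U$, computed in an
  $|\Mm|^+$-saturated elementary extension.  Let $U$ and $W$ be charts
  over $A$, and let $u \in U$ and $w \in W$ satisfy $\dim(u,w/A) =
  2d$.  By Lemma~\ref{chart}, we may enlarge $A$ so that $uw$ lies in
  a chart $V$ over $A$.  Any two of $u,w,uw$ have joint dimension $2d$
  over $A$.  By generic continuity,
  \[ \nu_U(u)\nu_W(w) \subseteq \nu_V(uw), \qquad
     \nu_V(uw)w^{-1} \subseteq \nu_U(u), \qquad
     u^{-1}\nu_V(uw) \subseteq \nu_W(w). \]
  Hence $\nu_U(u)w = u\nu_W(w) = \nu_U(u)\nu_W(w)$.  It follows that
  \begin{equation}\label{nu}
    u^{-1}\nu_U(u) = \nu_W(w)w^{-1},
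  \end{equation}
  and that this set is closed under multiplication.

  Fix a chart $U_0$ over a set $A_0$, and a point $u_0 \in U_0$
  generic over $A_0$.  Call $(U,u)$ a \emph{good pair} if $U$ is a
  chart over some $A \supseteq A_0$ and $u \in U$ is generic over $A$.
  Using (\ref{nu}), we can compare any two good pairs with a third
  pair $(U_0,w)$, where $w$ is generic over both.  So there is one set
  $\nu$ such that
  \[ \nu = u^{-1}\nu_U(u) = \nu_U(u)u^{-1} \]
  for all good pairs.  The pair $(U^{-1},u^{-1})$ shows that $\nu^{-1}
  = \nu$.  For $g \in G$ and $u \in U_0$ generic over $A_0g$, the pair
  $(gU_0,gu)$ shows that $g\nu g^{-1} = \nu$.  By saturation, the sets
  $u_0^{-1}B$, for $B$ a ball around $u_0$ in $U_0$, form a
  neighborhood basis of $1$ for a Hausdorff group topology $\tau$.  It
  is definable over $A_0u_0$.

  If $(U,u)$ is good, then $\nu_U(u) = u\nu$.  In other words, the
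  neighborhoods of $u$ in $U$ form a $\tau$-neighborhood basis at $u$.
  The set of $u \in U_0$ with this last property is $A_0u_0$-definable
  and contains all points generic over $A_0u_0$, so it contains a
  ball.  This ball is $\tau$-open, and $\tau$ induces the chart
  topology on it.  Thus $\tau$ is a manifold topology.  Any manifold
  topology has an open set that is a chart.  It therefore agrees with
  $\tau$ at a generic point of that chart, and so everywhere.

  Finally, let $Z$ be definable over $A \supseteq A_0u_0$ and let $g$
  be generic over $A$.  By Lemma~\ref{chart}, $g$ is a generic point
  of a chart over some $A' \supseteq A$.  A neighborhood of $g$ in
  this chart is contained in $Z$ or disjoint from $Z$.  So $\bd(Z)$
  contains no point generic over $A$.
\end{proof}

\subsection{Open subgroups}
\begin{lemma}\label{subgroups}~
  \begin{enumerate}
  \item \label{s-1} The definably compact open definable subgroups
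    form a neighborhood basis of $1$.  If $G$ is definably compact,
    the normal ones already do.
  \item \label{s-2} Let $H$ be a definably compact open definable
    subgroup.  Then $\dim(G/H) = 0$, and $G$ is definably compact if
    and only if $G/H$ is quasi-finite.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{s-1}) Balls in $\Mm^d$ are definably compact, so $1$ has
  arbitrarily small definably compact open neighborhoods $C$.  The
  subgroup $H = \{g : Cg = C\}$ is contained in $C$ and is open by
  Lemma~\ref{tube}.  It is therefore closed and definably compact.  If
  $G$ is definably compact, apply Lemma~\ref{tube} to $\{(x,y) \in G^2
  : x^{-1}yx \in H\}$ to see that $\bigcap_x xHx^{-1}$ is open.

  (\ref{s-2}) We have $\dim H = d$, so $\dim(G/H) = 0$ by additivity.
  Write $G/H = \bigcup_\gamma X_\gamma$ as in Lemma~\ref{exhaust}.  If
  $G$ is definably compact, then $G/H$ is discretely compact, so it
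  equals some $X_\gamma$.  Conversely, suppose $G/H$ is quasi-finite.
  Given a directed definable family of non-empty closed subsets of
  $G$, some coset $gH$ meets all of them, by discrete compactness of
  $G/H$.  They have a common point because $gH$ is definably compact.
\end{proof}

The next two proofs follow the pattern of \cite[\S\S3--4]{J-note}.
\begin{proposition}\label{easy-dir}
  If $G$ has \fsg, then it is definably compact.
\end{proposition}
\begin{proof}
  Take $H$ and $X_\gamma$ as above, and let $M_0$ witness \fsg.  By
  saturation, some $X_\gamma$ contains the image of $G(M_0)$.  By
  Fact~\ref{fsg-facts}(\ref{ff-1}), finitely many translates of
  $X_\gamma$ cover $G/H$.  Thus $G/H$ is quasi-finite.
\end{proof}

\begin{proposition}\label{families}
  In a definable family $\{G_a\}$ of interpretable groups, the set of
  $a$ for which $G_a$ is definably compact is definable.
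\end{proposition}
\begin{proof}
  Let the family be defined over $A$.  Given $a$, let $d = \dim G_a$.
  Choose a definable basis for a Hausdorff group topology on $G_a$, a
  definable open embedding $\Oo^d \to G_a$, and a definable open
  subgroup $H$ inside its image.  If $G_a$ is definably compact, also
  choose a presentation of $G_a/H$.  If not, choose a directed
  definable family of non-empty closed sets with empty intersection.
  The existence of such data, given by the same formulas with some
  parameters, is an $A$-definable condition on $a$.  By
  Proposition~\ref{topology} and Lemma~\ref{subgroups}, this condition
  decides whether $G_a$ is definably compact.  So our set and its
  complement are both unions of $A$-definable sets, and saturation
  finishes the proof.
\end{proof}

\section{Counting in quasi-finite sets}\label{sec:count}
Consider the structure $(\Rr,\Zz)$ with all possible relations and
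functions.  By Lemma~\ref{basics}(\ref{b-1}) and Robinson's joint
consistency theorem, after enlarging the monster model we may assume
that the ordered group $\Gamma$ is the sort $\Zz^*$ of an elementary
extension $(\Rr^*,\Zz^*)$.  Sets and functions definable with
parameters in this extension are called \emph{internal}.  The word
``definable'' continues to refer to $\Mm$.  Every definable subset of
$\Gamma^m$ is internal, and we use no other link between the two
structures.

We treat the two kinds of residue field together by setting
\[ (q,\ a \oplus b) =
   \begin{cases}
     (|k|,\ a+b) & \text{if $k$ is finite,} \\
     (2,\ \max(a,b)) & \text{if $k$ is infinite.}
   \end{cases} \]
In both cases $(\Rr^*_{\ge 0},\oplus,\cdot)$ is a commutative
semiring.  If $\Phi : \Gamma^m \to \Rr^*_{\ge 0}$ is internal with
bounded support, then $\bigoplus_t \Phi(t)$ is defined by transfer.
It obeys the rules for finite sums and depends internally on
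parameters.

\begin{definition}
  A function $F : X \to \Rr^*_{\ge 0}$ on a definable set is
  \emph{constructible} if $F = \Phi \circ h$, with $h : X \to
  \Gamma^m$ definable and $\Phi : \Gamma^m \to \Rr^*_{\ge 0}$ internal.
\end{definition}
Finitely many constructible functions can be written with a common
$h$.  So this class is closed under $\oplus$, products, and division
by nowhere vanishing members.  It is also closed under definable
pullbacks and extension by zero, and it contains the indicator $1_Z$
of each definable set $Z$.

\begin{lemma}\label{coding}
  If $F$ is constructible on $X \times \Gamma^m$, then $F(x,t) =
  \Psi(c(x),t)$ for some definable $c : X \to \Gamma^\ell$ and some
  internal $\Psi$.
\end{lemma}
\begin{proof}
  Write $F = \Phi \circ h$.  By Lemma~\ref{basics}(\ref{b-1}) and
  saturation, the graphs of the maps $h(x,-)$ are instances of a
  single Presburger formula.  Among the parameters in $\Gamma^\ell$
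  that define $h(x,-)$, take those whose sum of absolute values is
  least, and let $c(x)$ be the lexicographically first.
\end{proof}

The following induction principle takes the place of a locally compact
model.
\begin{lemma}\label{induction}
  Let $F$ and $F'$ be constructible functions on the set of balls of
  $R_\gamma$.  Suppose they agree on singletons, and they agree on a
  non-singleton ball whenever they agree on all its children.  Then $F
  = F'$.
\end{lemma}
\begin{proof}
  Write $F = \Phi \circ h$ and $F' = \Phi' \circ h$, where the first
  coordinate of $h(B)$ is the radius of $B$.  The image $S$ of $h$ is
  definable, so $\{t \in S : \Phi(t) \ne \Phi'(t)\}$ is internal.  If
  it is non-empty, it has an element with greatest first coordinate.
  This element is $h(B)$ for a ball $B$ of greatest radius among those
  with $F(B) \ne F'(B)$, contrary to the hypotheses.
\end{proof}

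\subsection{Sums in one variable}
A \emph{summation} on a definable set $Y$ assigns an element $I_yF(y)
\in \Rr^*_{\ge 0}$ to each constructible $F$ on $Y$, subject to two
conditions:
\begin{itemize}
\item $I$ is linear over the semiring $(\Rr^*_{\ge 0},\oplus,\cdot)$.
\item If $F$ is constructible on $X \times Y$, then $x \mapsto
  I_yF(x,y)$ is constructible.
\end{itemize}
Linearity implies monotonicity.  Two summations $I$ and $J$
\emph{commute} if $I_yJ_zF(y,z) = J_zI_yF(y,z)$ for all constructible
$F$.  By Lemma~\ref{coding}, $\bigoplus_{t \in S}$ is a summation on
any bounded definable $S \subseteq \Gamma^m$.

We now define the \emph{size} $\|Z\|$ of a definable subset $Z$ of $k$
or of $R_\gamma$.  The empty set has size $0$.  Suppose $Z \ne
\varnothing$.
\begin{itemize}
\item Let $k$ be finite.  For $Z \subseteq k$, let $\|Z\|$ be the
  cardinality.  For $Z \subseteq R_\gamma$, let $n_Z(\rho)$ be the
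  number of maximal balls in $Z$ of radius $\rho$, and put
  \[ \|Z\| = \bigoplus_{0 \le \rho \le \gamma} n_Z(\rho)q^{\gamma-\rho}. \]
  A maximal ball other than $\Oo$ is a child of a ball split by $Z$.
  By Proposition~\ref{width}, $n_Z(\rho)$ is therefore finite,
  uniformly bounded, and definable in families.
\item Let $k$ be infinite.  For $Z \subseteq k$, let $\|Z\|$ be $1$ if
  $Z$ is finite and $q$ otherwise.  For $Z \subseteq R_\gamma$, put
  $\|Z\| = q^{\gamma-\rho}$, where $\rho$ is the least radius of a
  ball of $R_\gamma$ that is a singleton in $Z$ or has infinitely many
  children contained in $Z$.  This $\rho$ is definable in families, as
  $k$ is strongly minimal.
\end{itemize}
In each case, singletons have size $1$, and $b \mapsto \|Z_b\|$ is
constructible for any definable family $\{Z_b\}$.

Let $Y$ be $k$ or a ball of $R_\gamma$.  For $F = \Phi \circ h$, set
\begin{equation}\label{def-sum}
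  \sum_{y \in Y} F(y) = \bigoplus_t \Phi(t)\,\|Y \cap h^{-1}(t)\|.
\end{equation}
The support on the right is bounded because $h(Y)$ is discretely
compact.  By Lemma~\ref{coding}, the right side is constructible as a
function of $Y$ and of any parameters in $h$.

\begin{lemma}\label{sum-k}
  For $Y = k$, formula (\ref{def-sum}) defines a summation.  It
  commutes with itself and with each $\bigoplus_{t \in S}$.
\end{lemma}
\begin{proof}
  A definable map $k^n \to \Gamma^m$ has finite image, since otherwise
  $k$ would have the order property.  Size is finitely
  $\oplus$-additive on $k$.  So (\ref{def-sum}) depends only on $F$,
  and is linear.

  A constructible function on $k^2$ is a finite linear combination of
  indicators of non-empty definable sets $Z$.  Both iterated sums of
  $1_Z$ equal $|Z|$ if $k$ is finite, and $q^{\mathrm{RM}(Z)}$ if $k$
  is infinite, where $\mathrm{RM}$ is Morley rank.  By
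  Lemma~\ref{coding}, a constructible function on $k \times S$ is a
  finite $\oplus$-sum of functions $1_Z(u)\Phi(t)$.  For these the two
  iterated sums clearly agree.
\end{proof}

\begin{lemma}\label{sum-R}
  For $Y = R_\gamma$, formula (\ref{def-sum}) defines a summation.  It
  commutes with every summation that commutes with $\sum_k$.
\end{lemma}
\begin{proof}
  Let $B = a + b\Oo$ be a ball of $R_\gamma$ of radius $\rho <
  \gamma$.  Its children are the sets $B^u = \{x \in B : \res((x-a)/b)
  = u\}$ for $u \in k$.  We claim that for definable $Z \subseteq
  R_\gamma$,
  \begin{equation}\label{rec-size}
    \|Z \cap B\| = \sum_{u \in k} \|Z \cap B^u\|.
  \end{equation}
  Suppose $k$ is finite.  If $B \subseteq Z$, both sides are
  $q^{\gamma-\rho}$.  Otherwise, the maximal balls in $Z \cap B$ are
  exactly the maximal balls in the sets $Z \cap B^u$.  Now suppose $k$
  is infinite.  If $Z$ contains infinitely many children of $B$, both
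  sides are $q^{\gamma-\rho}$.  Otherwise, $Z$ meets only finitely
  many children, by Proposition~\ref{width}, and both sides are
  $\max_u \|Z \cap B^u\|$.  This proves (\ref{rec-size}).

  Fix a representation $F = \Phi \circ h$.  Since $\sum_k$ commutes
  with $\bigoplus_t$, we obtain
  \begin{equation}\label{rec-sum}
    \sum_{y \in B} F(y) = \sum_{u \in k} \sum_{y \in B^u} F(y).
  \end{equation}
  Also, the sum of $F$ over a singleton is the value of $F$ there.  By
  Lemma~\ref{induction}, any two representations of $F$ give the same
  sums.  Linearity follows by using a common $h$.

  Finally, let $I$ commute with $\sum_k$ and let $F(x,y)$ be
  constructible.  The two functions
  \[ B \mapsto I_x \sum_{y \in B} F(x,y), \qquad
     B \mapsto \sum_{y \in B} I_x F(x,y) \]
  are constructible and agree on singletons.  If they agree on the
  children of $B$, then by (\ref{rec-sum}),
  \[ I_x \sum_{y \in B} F
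     = \sum_{u \in k} I_x \sum_{y \in B^u} F
     = \sum_{u \in k} \sum_{y \in B^u} I_x F
     = \sum_{y \in B} I_x F. \]
  By Lemma~\ref{induction} they agree on $R_\gamma$.
\end{proof}
Thus $\sum_{R_\gamma}$ commutes with $\sum_k$ and with each
$\bigoplus_{t \in S}$.  A second application of Lemma~\ref{sum-R}
shows that $\sum_{R_\gamma}$ commutes with $\sum_{R_\eta}$ for all
$\gamma$ and $\eta$.

\subsection{Sums over quasi-finite sets}
\begin{theorem}\label{counting}
  One can attach a summation $\sum_X$ to every quasi-finite set $X$ so
  that the following hold, where $\#X = \sum_X 1$.
  \begin{enumerate}
  \item \label{c-1} $\sum_Z F = \sum_X 1_ZF$ for definable $Z
    \subseteq X$, and $\sum_{\{x\}} F = F(x)$.
  \item \label{c-2} If $f : X \to Y$ is a definable map of
    quasi-finite sets, then
    \[ \sum_{x \in X} F(x) = \sum_{y \in Y} \sum_{x \in f^{-1}(y)} F(x). \]
    In particular, $\#$ is invariant under definable bijections, and
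    $\#(X \times Y) = \#X \cdot \#Y$.
  \item \label{c-3} If $h : X \to \Gamma^m$ is definable, then $\#X =
    \bigoplus_t \#h^{-1}(t)$.
  \item \label{c-4} If $k$ is infinite, then $\#X = q^{\delta(X)}$
    with $\delta(X) \in \Gamma \cup \{-\infty\}$.  The function
    $\delta$ is definable in any definable family of subsets of a
    quasi-finite set.
  \end{enumerate}
  Moreover, $\#Z = \|Z\|$ for definable $Z \subseteq R_\gamma$.
\end{theorem}
\begin{proof}
  To sum a function over $D \subseteq R_\gamma^n$, extend it by zero
  and take the iterated sum.  Given a presentation $\pi : D \to X$,
  let $w(x)$ be the sum of $1$ over $\pi^{-1}(x)$.  Then $w$ is
  constructible, and $w \ge 1$ by monotonicity.  Define
  \[ \sum_{x \in X} F(x) = \sum_{a \in D} \frac{F(\pi a)}{w(\pi a)}. \]
  This is a summation.  It satisfies (\ref{c-1}) if subsets of $X$ are
  given the restricted presentations.

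  Let $f : X \to Y$ be definable, and let $\pi' : D' \to Y$ be any
  presentation, with weight function $w'$.  The right side of
  (\ref{c-2}) is
  \[ \sum_{a' \in D'} \sum_{a \in D} 1_{\{f\pi a = \pi'a'\}}
     \frac{F(\pi a)}{w(\pi a)\,w'(f\pi a)}. \]
  By Lemma~\ref{sum-R} we may sum over $a'$ first.  This cancels $w'$
  and leaves $\sum_X F$, proving (\ref{c-2}).  The case where $f$ is
  the identity shows that $\sum_X$ does not depend on the
  presentation.  The identity presentation of $Z \subseteq R_\gamma$
  then gives $\#Z = \|Z\|$.

  Part (\ref{c-3}) holds because the sums over $R_\gamma$ commute with
  $\bigoplus_{t \in h(X)}$.  For (\ref{c-4}), consider the functions
  $q^g$, where $g$ is definable with values in $\Gamma \cup
  \{-\infty\}$ and $q^{-\infty} = 0$.  They include indicators and
  sizes, and they are preserved by products, quotients, and maxima
  over bounded definable subsets of $\Gamma^m$.  So every step of the
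  construction preserves them.
\end{proof}

\section{Quasi-finite groups have \fsg}\label{sec:qf}
\begin{theorem}\label{qf-fsg}
  Every quasi-finite interpretable group $Q$ has \fsg.
\end{theorem}
It is enough to find a proper left-invariant ideal of definable
subsets of $Q$, together with a small set that meets every definable
subset outside the ideal.  Any global type on $Q$ avoiding the ideal
then witnesses \fsg.  The ideal depends on the residue field.

\subsection{Finite residue field}
Fubini's theorem is all one needs to run the symmetrization argument
of Vapnik and Chervonenkis, in the form given by Haussler and Welzl
\cite{HW}.
\begin{proof}[Proof of Theorem~\ref{qf-fsg} when $k$ is finite]
  For definable $Z \subseteq Q^n$, let $P(Z) = \#Z/(\#Q)^n$.  This is
  a finitely additive $\Rr^*$-valued probability measure.  It is
  invariant under definable bijections and multiplicative on products.
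  The sets $Z \subseteq Q$ with $P(Z)$ infinitesimal form a proper
  left-invariant ideal.  Fix a definable family $\{D_b\}$ of subsets
  of $Q$ and a rational $\varepsilon > 0$.  It suffices to find a
  finite set meeting every $D_b$ with $P(D_b) > \varepsilon$.

  By NIP and the Sauer--Shelah lemma, there is a polynomial $s$ such
  that the family has at most $s(n)$ traces on any $2n$ points.
  Choose a standard $n \ge 8/\varepsilon$ with $s(n)2^{-\varepsilon
  n/2} < 1/2$.  Let $E$ be the definable set of $(a,a') \in Q^n \times
  Q^n$ such that some $D_b$ contains no $a_i$, but contains $a'_i$ for
  at least $\varepsilon n/2$ indices $i$.

  For $\sigma \subseteq \{1,\ldots,n\}$, let $E^\sigma$ be the image
  of $E$ under the map exchanging $a_i$ and $a'_i$ for $i \in \sigma$.
  Fix $(a,a')$.  If a given trace is to witness $(a,a') \in E^\sigma$,
  then the membership in $\sigma$ of at least $\varepsilon n/2$
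  indices is forced.  So $(a,a')$ lies in at most
  $s(n)2^{n-\varepsilon n/2}$ of the $2^n$ sets $E^\sigma$.  These
  sets all have measure $P(E)$, whence $P(E) < 1/2$.  By
  Theorem~\ref{counting}(\ref{c-2}), some fiber $E_a$ has $P(E_a) <
  1/2$.

  Suppose $P(D_b) > \varepsilon$ and $D_b$ contains no $a_i$.  Then
  $E_a$ contains every $a'$ with at least $\varepsilon n/2$
  coordinates in $D_b$.  Chebyshev's inequality gives $P(E_a) \ge 1 -
  4/(\varepsilon n) \ge 1/2$, a contradiction.  So
  $\{a_1,\ldots,a_n\}$ is the required set.
\end{proof}

\subsection{Infinite residue field}
Here $\#$ records only an order of magnitude.  We will refine it by
counting the components of top size, which are indexed by a Presburger
set up to finite ambiguity.

Let $X$ be a non-empty quasi-finite set.  A definable subset $Z$ is
\emph{wide in $X$} if $\delta(Z) = \delta(X)$.  The
\emph{multiplicity} of $X$ is the supremum of the sizes of finite
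families of disjoint wide subsets.  The non-wide subsets form an
ideal, and Theorem~\ref{counting} gives the following rules.
\begin{itemize}
\item[(W1)] If $h : X \to \Gamma^m$ is definable, then some fiber of
  $h$ is wide in $X$.
\item[(W2)] If every fiber of a definable surjection $f : X \to Y$ has
  $\delta = e$, then $\delta(X) = \delta(Y)+e$.
\item[(W3)] In the situation of (W2), $Z$ is wide in $X$ if and only
  if $\{y : Z \cap f^{-1}(y) \text{ is wide in } f^{-1}(y)\}$ is wide
  in $Y$.
\end{itemize}
To see (W3), let $Y_j = \{y : \delta(Z \cap f^{-1}(y)) = j\}$.  Then
$\delta(Z) = \max_{j \le e}(j + \delta(Y_j))$ by (W1) and (W2).

\begin{lemma}\label{mult}
  Let $\{X_b\}$ be a definable family of subsets of $R_\gamma^n$.
  There are $N$ and a definable family of maps $h_b : X_b \to
  \Gamma^m$ whose non-empty fibers have multiplicity at most $N$.
\end{lemma}
\begin{proof}
  We omit $b$, as everything will be uniform.  For $n = 1$, let $h(x)$
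  be the radius of the maximal ball in $X$ containing $x$.  By
  Proposition~\ref{width} and strong minimality, each fiber is a union
  of a bounded number of pieces, each of which is a singleton or a
  union of cofinitely many children of one ball.  A wide subset of a
  piece of the second kind contains infinitely many, hence cofinitely
  many, of these children.  So each piece has multiplicity $1$.  The
  multiplicity of the fiber is at most the number of pieces.

  Now let $X \subseteq R_\gamma^n \times R_\gamma$.  The case $n=1$
  gives $h_1(x,y)$ such that the non-empty sets $X_{x,t} = \{y : (x,y)
  \in X,\ h_1(x,y) = t\}$ have multiplicity at most some $N_1$.  By
  induction there are maps $h_{t,e}$ on the sets $\{x :
  \delta(X_{x,t}) = e\}$ whose non-empty fibers have multiplicity at
  most some $N_2$.  Put
  \[ h(x,y) = (t,e,h_{t,e}(x)), \qquad\text{where } t = h_1(x,y)
     \text{ and } e = \delta(X_{x,t}). \]
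  A non-empty fiber of $h$ has the form $\{(x,y) : x \in Y,\ y \in
  X_{x,t}\}$, where $Y$ is a fiber of $h_{t,e}$.  Let $Z_1,\ldots,Z_r$
  be disjoint wide subsets of it.  By (W3), the sets $Y_i = \{x \in Y
  : \delta((Z_i)_x) = e\}$ are wide in $Y$.  Each $x$ lies in at most
  $N_1$ of them.  The Boolean algebra generated by the $Y_i$ has at
  most $N_2$ wide atoms, and each $Y_i$ contains one.  So $r \le
  N_1N_2$.
\end{proof}

\begin{lemma}\label{fine}
  Let $Q$ be a non-empty quasi-finite set.  There are $N$ and a
  definable map $c : Q \to \Gamma^m$ such that no fiber of $c$
  contains more than $N$ disjoint sets that are wide in $Q$.
\end{lemma}
\begin{proof}
  Take a presentation $\pi : D \to Q$.  Let $e(x) =
  \delta(\pi^{-1}(x))$ and $D_j = \{a \in D : e(\pi a) = j\}$.  By
  (W2), $\delta(D_j) \le \delta(Q)+j$.  Lemma~\ref{mult}, applied to
  $\{D_j\}$, gives a definable $h : D \to \Gamma^m$ with first
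  coordinate $e \circ \pi$ whose non-empty fibers have multiplicity at
  most some $N$.  By (W1), we can let $c(x)$ be the lexicographically
  least $t$ such that $\pi^{-1}(x) \cap h^{-1}(t)$ is wide in
  $\pi^{-1}(x)$.

  Suppose $Z \subseteq c^{-1}(t)$ is wide in $Q$, and let $j$ be the
  first coordinate of $t$.  Then
  \[ \delta(\pi^{-1}(Z) \cap h^{-1}(t)) = \delta(Q)+j \ge
     \delta(D_j) \ge \delta(h^{-1}(t)). \]
  So disjoint sets $Z$ of this kind give disjoint wide subsets of
  $h^{-1}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qf-fsg} when $k$ is infinite]
  For a definable map $h$ from $Q$ to a power of $\Gamma$ and a
  definable $Z \subseteq Q$, let
  \[ S_h(Z) = \{t : Z \cap h^{-1}(t) \text{ is wide in } Q\}. \]
  This set is definable and bounded, so it has an internal cardinality
  $\card S_h(Z)$.  Take $c$ and $N$ from Lemma~\ref{fine}.  By (W1),
  $S_c(Q)$ is non-empty.  Let $\mathcal{I}$ consist of the $Z$ for
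  which $\card S_c(Z)/\card S_c(Q)$ is infinitesimal.  Since $S_c(Z
  \cup Z') = S_c(Z) \cup S_c(Z')$, this is a proper ideal.

  Let $g \in Q$ and $c'(x) = c(gx)$.  Translation preserves $\delta$,
  so $S_{c'}(Z) = S_c(gZ)$.  By (W1), the set $S_{(c,c')}(Z)$ projects
  onto both $S_c(Z)$ and $S_{c'}(Z)$.  The first projection has fibers
  of size at most $N$.  Therefore
  \[ \card S_c(gZ) \le \card S_{(c,c')}(Z) \le N \card S_c(Z), \]
  and $\mathcal{I}$ is left-invariant.

  For each Presburger formula and rational $\varepsilon > 0$, every
  finite subset of $\Zz^m$ has an $\varepsilon$-net of uniformly
  bounded size for the instances of the formula \cite{HW}.  By
  transfer, there is a countable $T \subseteq S_c(Q)$ meeting every
  definable subset of $S_c(Q)$ of non-infinitesimal density.  Thus if
  $Z \notin \mathcal{I}$, then $Z \cap c^{-1}(t)$ is wide in $Q$ for
  some $t \in T$.

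  For $t \in T$, the fiber $c^{-1}(t)$ has finite multiplicity, so it
  is a finite union of wide sets $Y$ of multiplicity $1$.  It remains
  to find, for each such $Y$, a small set meeting all its wide
  subsets.  These subsets form a complete global type $p$, which is
  definable by Theorem~\ref{counting}(\ref{c-4}).  By (W3), a
  definable subset of $Y \times Y$ belongs to $p \otimes p$ exactly
  when it is wide in $Y \times Y$.  Exchanging the coordinates
  preserves wideness, so $p$ commutes with itself.  In an NIP theory
  such a type is generically stable, and in particular finitely
  satisfiable in a small model \cite[Theorem~2.29]{guide}.
\end{proof}

\section{From definable compactness to \fsg}\label{sec:end}
\begin{proposition}\label{haar}
  A definably compact interpretable group $G$ has exactly one
  left-invariant global Keisler measure.
\end{proposition}
\begin{proof}
  Let $\mathcal{N}$ be the set of definable open normal subgroups.
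  For $H \in \mathcal{N}$, the group $G/H$ is quasi-finite by
  Lemma~\ref{subgroups}.  It has a unique left-invariant Keisler
  measure, by Theorem~\ref{qf-fsg} and
  Fact~\ref{fsg-facts}(\ref{ff-2}).  Uniqueness makes these measures
  compatible.  They define a left-invariant measure $\mu_0$ on the
  algebra $\mathcal{A}$ of definable sets that are unions of cosets of
  some $H \in \mathcal{N}$.  Every left-invariant Keisler measure on
  $G$ extends $\mu_0$.

  Let $Z \subseteq G$ be definable and let $n \ge 1$.  Put $d = \dim
  G$.  We will find $Z^-,Z^+ \in \mathcal{A}$ with
  \[ Z^- \subseteq Z \subseteq Z^+ \qquad\text{and}\qquad
     \mu_0(Z^+ \setminus Z^-) \le d/n. \]
  It follows that $\mu_0$ has a unique extension to a Keisler measure,
  and that the extension is left-invariant.

  Let $Y = \bd(Z)$, defined over $A$.  By Proposition~\ref{topology},
  $\dim Y < d$.  Choose $g_1,\ldots,g_n \in G$ of joint dimension $nd$
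  over $A$.  No point $x$ lies in $d+1$ of the sets $g_iY$.  Otherwise
  the corresponding $g_i$ would lie in $xY^{-1}$, giving
  \[ (d+1)d \le \dim(x/A) + (d+1)(d-1) \le (d+1)d - 1. \]
  So for each set $J$ of $d+1$ indices, the open set
  \[ \{(x,(y_i)_{i \in J}) \in G \times G^J : xy_i \notin g_iY
     \text{ for some } i \in J\} \]
  contains $G \times \{1\}$.  By Lemmas~\ref{tube} and
  \ref{subgroups}(\ref{s-1}), there is $H \in \mathcal{N}$ such that
  no point lies in $d+1$ of the sets $g_iYH$.  Hence $\mu_0(YH) \le
  d/n$.  The set $Z^- = Z \setminus YH$ is clopen, so it belongs to
  $\mathcal{A}$ by the same two lemmas.  Take $Z^+ = Z^- \cup YH$.
\end{proof}

\begin{proposition}\label{hard-dir}
  Every definably compact interpretable group $G$ has \fsg.
\end{proposition}
\begin{proof}
  Let $\mu$ be the left-invariant measure on $G$.  By uniqueness, it
  is automorphism-invariant over any small model defining $G$.  The
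  measures $\mu_x \otimes \mu_y$ and $\mu_y \otimes \mu_x$ are both
  left-invariant on $G \times G$.  This group is definably compact, so
  they are equal by Proposition~\ref{haar}.  Now apply
  Fact~\ref{fsg-facts}(\ref{ff-3}).
\end{proof}

We now drop the standing assumption on $\Mm$.
\begin{proof}[Proof of Theorem~\ref{main-thm}]
  Part (\ref{mt-2}) follows from Proposition~\ref{reduction}, the
  o-minimal case, and Propositions~\ref{topology}, \ref{easy-dir}, and
  \ref{hard-dir}.  For (\ref{mt-1}), let $G$ be a definably compact
  definable group of dimension $d$.  If $d = 0$, then $G$ is finite
  and has \fsg.  Suppose $d > 0$.  Topological groups are regular, so
  the open set in Definition~\ref{manifold} contains a definable set
  that is closed in $G$ and has interior.  Mapping it to $\Mm^d$ and
  projecting to a coordinate gives a definably compact subset of $\Mm$
  with interior.  Thus $\Mm$ is definably locally compact, and
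  (\ref{mt-2}) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pmin}]
  $P$-minimal theories are dp-minimal \cite{DGL}, and their valuation
  rings are definably compact (\cite[\S2]{J-diff}, building on
  \cite{CKD}).  So the first two conditions are equivalent by
  Theorem~\ref{main-thm}, and definable in families by
  Proposition~\ref{families}.  $P$-minimal theories are also distal,
  and distality passes to $\Mm^{\mathrm{eq}}$.  In distal theories
  \fsg{} is equivalent to compact domination; see \cite[\S7.1]{J-diff}
  and \cite[\S8.4 and Chapter~9]{guide}.
\end{proof}

We end with two examples concerning the hypotheses.
\begin{remark}\label{acvf}
  Algebraically closed non-trivially valued fields are dp-minimal.  In
  them, $(\Oo,+)$ has \fsg, as its generic type is generically stable
  and translation-invariant.  It is not definably compact.  Otherwise
  the field would be definably locally compact, as in the proof of
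  Theorem~\ref{main-thm}, and $\Gamma$ would be a $\Zz$-group.
\end{remark}

\begin{remark}\label{derivation}
  Let $(\Mm,\partial)$ be a $p$-adically closed field with a generic
  derivation.  This structure is distal, and its definable open
  subsets of $\Mm^n$ are semialgebraic \cite{CKP}.  We claim that
  $(\Oo,+)$ is definably compact in the valuation topology but does
  not have \fsg.

  Let $\mathcal{F}$ be a directed definable family of non-empty closed
  subsets of $\Oo$.  For $\gamma \ge 0$, let $C_\gamma$ be the union
  of the balls of radius $\gamma$ that meet every member of
  $\mathcal{F}$.  The set $\{(x,y) : 0 \ne y \in \Oo,\ x \in
  C_{v(y)}\}$ is open, so $\{C_\gamma\}$ is a semialgebraic chain of
  closed sets.  As $k$ is finite, $C_\gamma \ne \varnothing$ implies
  $C_{\gamma+1} \ne \varnothing$.  By Presburger induction, every
  $C_\gamma$ is non-empty.  Definable compactness of $\Oo$ in the pure
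  field gives a point of $\bigcap_\gamma C_\gamma$, and this point
  lies in $\bigcap \mathcal{F}$.

  On the other hand, genericity makes $\partial : \Oo \to \Mm$ a
  surjective homomorphism.  If $(\Oo,+)$ had \fsg, then so would its
  quotient $(\Mm,+)$.  By Fact~\ref{fsg-facts}(\ref{ff-1}), finitely
  many translates of some ball would then cover $\Mm$, which is false.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cluckers} R.~Cluckers, Presburger sets and $p$-minimal
  fields, \emph{J. Symb. Log.} 68 (2003).

\bibitem{CL} R.~Cluckers and F.~Loeser, Motivic integration in all
  residue field characteristics for Henselian discretely valued fields
  of characteristic zero, arXiv:1102.3832.

\bibitem{CKD} P.~Cubides Kovacsics and F.~Delon, Definable
  completeness of $P$-minimal fields and applications, \emph{J. Math.
  Log.} 22 (2022).

\bibitem{CKL} P.~Cubides Kovacsics and E.~Leenknegt, Integration and
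  cell decomposition in $P$-minimal structures, \emph{J. Symb. Log.}
  81 (2016).

\bibitem{CKP} P.~Cubides Kovacsics and F.~Point, Topological fields
  with a generic derivation, arXiv:1912.07912.

\bibitem{DGL} A.~Dolich, J.~Goodrick, and D.~Lippel, Dp-minimality:
  basic facts and examples, \emph{Notre Dame J. Form. Log.} 52 (2011).

\bibitem{Gagelman} J.~Gagelman, Stability in geometric theories,
  \emph{Ann. Pure Appl. Logic} 132 (2005).

\bibitem{HHP} Y.~Halevi, A.~Hasson, and Y.~Peterzil, On groups
  interpretable in various valued fields, arXiv:2206.05677.

\bibitem{HW} D.~Haussler and E.~Welzl, $\varepsilon$-nets and simplex
  range queries, \emph{Discrete Comput. Geom.} 2 (1987).

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil, and A.~Pillay, Groups,
  measures, and the NIP, \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{HP} E.~Hrushovski and A.~Pillay, On NIP and invariant
  measures, \emph{J. Eur. Math. Soc.} 13 (2011).

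\bibitem{JSW} F.~Jahnke, P.~Simon, and E.~Walsberg, Dp-minimal valued
  fields, \emph{J. Symb. Log.} 82 (2017).

\bibitem{J-can} W.~Johnson, The canonical topology on dp-minimal
  fields, \emph{J. Math. Log.} 18 (2018).

\bibitem{J-class} W.~Johnson, On dp-minimal fields, arXiv:1507.02745.

\bibitem{J-omin} W.~Johnson, Interpretable sets in dense o-minimal
  structures, \emph{J. Symb. Log.} 83 (2018).

\bibitem{J-note} W.~Johnson, A note on \fsg{} groups in $p$-adically
  closed fields, arXiv:2108.06092.

\bibitem{J-top} W.~Johnson, Topologizing interpretable groups in
  $p$-adically closed fields, arXiv:2205.00749.

\bibitem{J-diff} W.~Johnson, Generic differentiability and $P$-minimal
  groups, arXiv:2404.17234.

\bibitem{KSW} I.~Kaplan, T.~Scanlon, and F.~O.~Wagner, Artin--Schreier
  extensions in NIP and simple fields, \emph{Israel J. Math.} 185
  (2011).

\bibitem{OP} A.~Onshuus and A.~Pillay, Definable groups and compact
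  $p$-adic Lie groups, \emph{J. Lond. Math. Soc.} 78 (2008).

\bibitem{Pillay} A.~Pillay, On groups and fields definable in
  o-minimal structures, \emph{J. Pure Appl. Algebra} 53 (1988).

\bibitem{guide} P.~Simon, \emph{A Guide to NIP Theories}, Lecture
  Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{SW} P.~Simon and E.~Walsberg, Tame topology over dp-minimal
  structures, \emph{Notre Dame J. Form. Log.} 60 (2019).

\bibitem{Walsberg} E.~Walsberg, Dp-minimal expansions of discrete
  ordered abelian groups, preprint, 2020.

\bibitem{Zhang} Z.~Zhang, A short note on model theory of $\Cc((t))$,
  arXiv:2501.12545.

\end{thebibliography}

\end{document}
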